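\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\G}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Knot concordance and finite $p$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
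Cochran and Teichner proved that for every $n$ some knot bounds a Grope of
height $n+2$ in the $4$-ball and has infinite order modulo $(n.5)$-solvable
knots. We give a short proof of this theorem using finite covers, signatures
of finite hermitian matrices, and modules over $\Fp[t^{\pm1}]$. It needs no von
Neumann invariants, no Cheeger--Gromov estimate and no noncommutative
Blanchfield forms. The main step compares two bounds for the order of a finite
$p$-group.
\end{abstract}

\maketitle

\section{Introduction}

Cochran, Orr and Teichner \cite{COT} filter the topological knot concordance
group $\mathcal C$ by the subgroups of \emph{$(h)$-solvable} knots,
\[
\cdots\subseteq\cF_{n.5}\subseteq\cF_n\subseteq\cdots\subseteq
\cF_{0.5}\subseteq\cF_0\subseteq\mathcal C .
\]
The group $\cF_{0.5}$ consists of the algebraically slice knots
\cite[Remark 1.3]{COT}. A companion filtration is given by the subgroups
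$\cG_h$ of knots that bound a \emph{Grope} of height $h$ in $D^4$. What we need
of the definitions is recalled in Sections~\ref{sec:gropes}
and~\ref{sec:obstruct}. The two filtrations are linked as follows.

\begin{prop}[{\cite[Theorem 8.11]{COT}}]\label{prop:COT}
$\cG_{h+2}\subseteq\cF_h$ for all $h\in\{0,\,0.5,\,1,\dots\}$.
\end{prop}

Our purpose is to give a new proof of the main theorem of \cite{CT}.

\begin{thm}[Cochran--Teichner]\label{thm:main}
For every integer $n\ge0$ there is a knot in $\cG_{n+2}$ of infinite order
modulo $\cF_{n.5}$. Consequently both $\cF_n/\cF_{n.5}$ and
$\cG_{n+2}/\cG_{n+2.5}$ have elements of infinite order.
\end{thm}

The examples are made by modifying a ribbon knot along curves deep in the
derived series. They are detected by a signature which depends on a solvable
quotient $\G$ of the fundamental group of an unknown $4$-manifold. So there are
two things to do: show that one of the curves survives in $\G$, and control the
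contribution of the ribbon knot to the signature.

In \cite{CT} the group $\G$ is torsion-free and the signature is a von Neumann
signature. The first task is carried out with Blanchfield forms over
noncommutative principal ideal domains and an induction in the free differential
calculus, and the second with an analytic estimate of Cheeger and Gromov.
Cochran, Harvey and Leidy \cite{CHL} found a simpler proof for $\cF_n/\cF_{n.5}$
by iterated doubling. It avoids that induction, can do without the estimate, and
gives infinite rank, which we do not address. Horn \cite{H} extended it to Gropes.
Cha \cite{Ch2} streamlined the argument and allowed $p$-torsion in the last
stage of $\G$, and Kim \cite{K} combined this with the method of \cite{CT}. All
of these proofs rest on von Neumann signatures and on Blanchfield forms over
noncommutative rings.

We use $p$-torsion at every stage after the first, so that $\G$ is an extension
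of $\Z$ by a \emph{finite $p$-group}. Each question about $\G$ then becomes a
classical question about an infinite cyclic cover of a compact manifold.
Signatures of this kind go back to Casson and Gordon \cite{CG}; see also Friedl
\cite{F}. Cha \cite{Ch1} used iterated $p$-covers to study the solvable
filtration of links. To our knowledge, what is new here is that such covers
detect every integer level of the filtration for knots, and the counting argument
which shows this.

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
The examples follow the pattern of \cite{CT}. The zero surgery $M$ on the square
knot $R$ fibers over the circle, and its fiber group $S$ has four generators. We
tie many trefoils into $R$ along curves $\eta_1,\dots,\eta_q$ representing
elements of $S^{(n-1)}=\pi_1(M)^{(n)}$. The resulting knot $K$ lies in
$\cG_{n+2}$. If a multiple of $K$ is $(n.5)$-solvable, we obtain a $4$-manifold
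$W$ bounded by copies of $M$. Let $\G$ be the quotient of $\pi_1W$ by the $n$-th
term of the mod $p$ derived series of its commutator subgroup. Three
observations now give a contradiction.
\begin{enumerate}
\item The map $\pi_1M\to\G$ factors through a virtually cyclic group that does not
depend on $W$. Hence finitely many curves $\eta_i$ suffice, and a single
null-bordism over this group bounds the signature defect of $W$.
\item At each of the $n$ stages, half of the mod $p$ homology of the covering
surface survives. So the order of the image of $S$ in $\G$ is at least a tower of
exponentials of height $n$.
\item If the image of $S^{(n-1)}$ were trivial, that order would be at most a
tower of height $n-1$. For $p\ge4n$ the first tower is the larger. Thus some
$\eta_i$ survives, and the trefoils violate the bound in (1).
\end{enumerate}

Section~\ref{sec:defect} sets up the signature defect and Section~\ref{sec:gropes}
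constructs the Gropes. Section~\ref{sec:obstruct} proves Theorem~\ref{thm:main},
except for the survival of a curve, which occupies the short
Sections~\ref{sec:duality} and~\ref{sec:count}. Apart from textbook topology, we
quote only Proposition~\ref{prop:COT} and the description of $\cF_{0.5}$ above.
No result of \cite{CT} is assumed. Manifolds are topological and oriented, and
are compact unless they arise as covering spaces. Compact manifolds have the
homotopy type of finite complexes. Our Gropes are smooth.

\section{Signature defects of finite covers}\label{sec:defect}

In this section $p$ is a prime and $\G$ is an extension
\begin{equation}\label{eq:ext}
1\to P\to\G\to\Z\to1,\qquad P\text{ a finite $p$-group of order }d .
\end{equation}
Choose $t\in\G$ mapping to a generator of $\Z$, and a transcendental number
$\omega$ on the unit circle. We let $\K$ stand for either of two fields:
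$\Fp(t)$, or $\C$ with $t$ acting as $\omega$.

A map $Y\to B\G$ determines a $\G$-cover $\wt Y$. The quotient
$Y'=\langle t\rangle\backslash\wt Y$ is a $d$-fold cover of $Y$, and $\wt Y$ is an
infinite cyclic cover of $Y'$. We write $H_*(Y';\K)$ for the resulting twisted
homology, that of $\K\otimes_{\Z[t^{\pm1}]}C_*(\wt Y)$.

The ring $\Z\G$ is a free left $\Z[t^{\pm1}]$-module with basis $P$. For a matrix
$A$ over $\Z\G$, let $A'$ be the matrix over $\Z[t^{\pm1}]$ which describes right
multiplication by $A$ in this basis. It is $d$ times as large, and it is
invertible if $A$ is. The equivariant intersection form of a $4$-manifold $Y$ is
$\lambda(u,v)=\sum_{g\in\G}(u\cdot gv)g$, and that of $Y'$ is obtained by keeping
only the powers of $t$. Hence, if classes $u_i\in H_2(\wt Y)$ have intersection
matrix $A$ over $\Z\G$, then their translates $gu_i$, $g\in P$, have intersection
matrix $A'$ over $\Z[t^{\pm1}]$.

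\subsection*{A rank estimate}
The following lemma is of a type due to Strebel \cite{St} and Levine \cite{L}.
See \cite{FP} for a more general injectivity theorem.

\begin{lem}\label{lem:rank}
If $C$ is a chain complex of finitely generated free $\Z\G$-modules, then
\[
\dim_\K H_i(\K\otimes_{\Z[t^{\pm1}]}C)\le
d\cdot\dim_{\Fp}H_i(\Fp\otimes_{\Z\G}C).
\]
\end{lem}

\begin{proof}
It suffices to show that if the augmentation of a boundary matrix $A$ has rank
$s$ mod $p$, then $A'$ has rank at least $ds$ over $\K$. Passing to a submatrix,
assume that $A$ is $s\times s$. Let $A$ act on the right of $(\Fp\G)^s$. The
vectors fixed by the left action of $P$ form a copy of
$\Fp[\G/P]^s=\Fp[t^{\pm1}]^s$. On them $A$ acts injectively, since its
determinant there is nonzero at $t=1$. But a finite $p$-group acting on a nonzero
$\Fp$-vector space fixes a nonzero vector. So the kernel of $A$, which is
$P$-invariant, is zero. Thus $\det A'\in\Z[t^{\pm1}]$ is nonzero mod $p$, and
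therefore nonzero in both fields $\K$.
\end{proof}

\begin{defn}
An \emph{$H_1$-bordism} is a connected $4$-manifold $W$ with nonempty boundary
such that $H_1(W)\cong\Z$ and each boundary component includes isomorphically on
$H_1$. A homomorphism $\pi_1W\to\G$ is \emph{admissible} if its composite with
$\G\to\Z$ is onto.
\end{defn}

\begin{cor}\label{cor:homology}
Let $W$ be an $H_1$-bordism with an admissible homomorphism to $\G$. Then
$H_*(\partial W';\K)=0$, and $H_i(W';\K)=0$ for $i\ne2$. The space $H_2(W';\K)$
has dimension $d\chi(W)$ and a nonsingular intersection form. The groups
$H_1(\wt W;\Fp)$ and $H_1(\partial\wt W;\Fp)$ are finite.
\end{cor}

\begin{proof}
Let $Y$ be $W$ or a component of $\partial W$, and let $\mu$ be a circle generating
$H_1(Y)$. Then $\mu'$ is a union of circles whose monodromies are nonzero powers
of $t$, so $H_*(\mu';\K)=0$. As $H_i(Y,\mu;\Fp)=0$ for $i\le1$,
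Lemma~\ref{lem:rank} gives $H_i(Y';\K)=0$ for $i\le1$. The statements over $\K$
now follow from Poincar\'e duality and $\chi(W')=d\chi(W)$. The last two groups
are therefore finitely generated torsion modules over $\Fp[t^{\pm1}]$, so they are
finite.
\end{proof}

\subsection*{The defect and its bound}
For a $4$-manifold $Y$ with a map to $B\G$, let $\sigma_\omega(Y')$ be the
signature of the hermitian intersection form on the twisted homology
$H_2(Y';\C)$, and set
\[
\delta(Y)=\tfrac1d\,\sigma_\omega(Y')-\sigma(Y).
\]
As usual, both signatures are additive under gluing along boundary components,
and are bordism invariants of closed manifolds over $B\G$.

Suppose a group $\Delta$ has an infinite cyclic subgroup of finite index. By
transfer, $H_i(\Delta;\Z)$ is torsion for $i\ge2$. The oriented bordism groups
$\Omega_1,\Omega_2,\Omega_3$ vanish, smoothly and topologically. So the
Atiyah--Hirzebruch spectral sequence shows that $\Omega_3(B\Delta)$ and
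$\Omega_4(B\Delta)/\Omega_4$ are torsion groups. Taking $\Delta=\G$, and noting
that $\delta=0$ for a constant map, we see that \emph{$\delta$ vanishes on closed
manifolds}.

The next bound takes the place of the Cheeger--Gromov estimate. Counting the
$2$-cells of a null-bordism is also the idea behind Cha's topological proof of
that estimate \cite{Ch4}. In our case the null-bordism costs nothing.

\begin{prop}\label{prop:bound}
Let $M$ be a closed connected $3$-manifold and $\theta\colon\pi_1M\to\Delta$ a
homomorphism, with $\Delta$ as above. There is a constant $c$, depending only on
$M$ and $\theta$, with the following property. Let $W$ be a $4$-manifold with a
map to $B\G$, for any $\G$ as in \eqref{eq:ext}. If $\partial W$ consists of $m$
copies of $-M$, and on each copy the homomorphism to $\G$ factors through
$\theta$, then $|\delta(W)|\le2cm$.
\end{prop}

\begin{proof}
For some $e\ge1$, the union of $e$ copies of $M$ bounds a smooth $4$-manifold $X$
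over $B\Delta$. Let $c$ be the number of $2$-simplices in a triangulation of $X$.
For every map $X\to B\G$ we have $\dim H_2(X';\C)\le dc$ and $b_2(X)\le c$, so
$|\delta(X)|\le2c$. Take $e$ copies of $W$. For each $j=1,\dots,m$, close up their
$j$-th boundary components with one copy $X_j$ of $X$, mapped to $B\G$ through the
$j$-th factorization. The result is a closed manifold over $B\G$, so
$e\,\delta(W)+\sum_j\delta(X_j)=0$.
\end{proof}

\section{Building Gropes of height $n+2$}\label{sec:gropes}

A \emph{grope} of height $1$ is a connected oriented surface with one boundary
circle, possibly a disk. Its \emph{tips} are the curves of a standard symplectic
basis. Attaching such a surface to each tip of a grope of height $h$ gives a grope
of height $h+1$, whose tips are those of the new surfaces. The first surface is
the \emph{base}. A loop lies in the $h$-th derived subgroup exactly when it
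extends to a map of a grope of height $h$. Half-integer heights enter only through
Proposition~\ref{prop:COT}.

A \emph{cap} is a disk attached to a tip. A surface with caps embeds in a
neighborhood of a disk in $\R^3$, with the same boundary as the disk. Repeatedly
replacing caps in this way gives the \emph{standard embedding} of a grope in
$\R^3$, whose boundary is unknotted. In a $4$-manifold, a surface attached to a tip
is \emph{framed} if its normal Euler number vanishes relative to the framing which
the tip inherits from the previous stage. A \emph{Grope} is an embedded grope in
which all surfaces above the base are framed. A grope embedded in $S^3$ becomes a
Grope when pushed into $S^3\times[0,1]$. A Grope, together with any disjointly
embedded framed surfaces attached to its tips, has arbitrarily many disjoint
parallel copies.

Let $\eta=(\eta_1,\dots,\eta_q)$ be a trivial link in $S^3$ disjoint from a knot
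$R$. Thicken spanning disks to disjoint balls $B_i=D^2\times I$ with
$\eta_i=\partial D^2\times\{\frac12\}$, so that $R\cap B_i$ consists of strands
parallel and close to the axis $0\times I$. The \emph{infected} knot $R(\eta,J)$ is
obtained by tying each of these bunches of strands into the knot $J$, using the
zero framing.

\begin{thm}\label{thm:grope}
Let $R$ be a ribbon knot, $n\ge1$, and $x_1,\dots,x_q\in\pi_1(S^3\sm R)^{(n)}$.
There is a trivial link $\eta$, with $\eta_i$ freely homotopic to $x_i$ in
$S^3\sm R$, such that $R(\eta,J)\in\cG_{n+2}$ for every knot $J$ of Arf invariant
zero.
\end{thm}

The method of stacking gropes is that of \cite{CT,H,Ch3}, and the first lemma
below appears in \cite{CT} with another proof. The second is also known
(\cite[Remark 8.14]{COT}, \cite[Section 10]{CMP}). It makes the specially designed
infection knots of \cite{CT,H} unnecessary. We prove both.

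\begin{lem}\label{lem:axes}
The $x_i$ are represented by a trivial link $\eta$ whose components bound disjoint
gropes $\Theta_i$ of height $n$ embedded in $S^3\sm R$.
\end{lem}

\begin{proof}
Choose gropes $\Theta_i$ of height $n$ and homomorphisms
$\pi_1\Theta_i\to\pi_1(S^3\sm R)$ sending the boundary to $x_i$. Embed the
$\Theta_i$ in the standard way in disjoint balls. Their boundaries form a trivial
link. A grope collapses to a graph, one stage at a time starting from the base. So
each $\Theta_i$ can be isotoped into an arbitrarily thin neighborhood of a wedge of
circles carrying its fundamental group. Dragging one of these circles along an arc
and through $R$ multiplies its homotopy class by a conjugate of a meridian or its
inverse, and any conjugate can be obtained. These conjugates generate the knot
group. Hence an isotopy of $S^3$ carries the wedges, and the gropes with them, to a
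position in $S^3\sm R$ that realizes the chosen homomorphisms. The boundary link
is still trivial.
\end{proof}

\begin{lem}\label{lem:two}
A knot $J$ of Arf invariant zero bounds a Grope of height $2$ in $D^4$. This Grope
has framed caps whose interiors are disjointly embedded and meet it only in the
base.
\end{lem}

\begin{proof}
We use the standard move of \emph{pushing down} \cite[\S2.5]{FQ}. Suppose a cap
meets a surface $A$ that is attached to a lower surface $A_0$. Here $A$ may be a
cap, even the same one. A finger move along an arc in $A$ and across $\partial A$
trades the intersection point for two points of opposite signs at which the cap
meets $A_0$. Framings are unchanged. Repeating this makes any immersed framed caps
disjointly embedded and disjoint from all stages but the base.

Since the Arf invariant vanishes, $J$ has a Seifert surface $F$ with a symplectic
basis $a_i,b_i$ in which all self-linking numbers are even. Push $F$ into $D^4$, so
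that apart from a collar it lies in a concentric $3$-sphere. In that sphere push
the $a_i$ off $F$ to one side and the $b_i$ to the other, and span the push-offs by
immersed disks in the inner ball. This gives caps whose interiors miss $F$. Their
relative Euler numbers agree mod $2$ with the self-linking numbers, so adding local
kinks makes them framed. Now push down. The caps become disjointly embedded, and
each meets $F$ in pairs of points of opposite signs. The complement of the tips in
$F$ is connected, so we can join the pairs by disjoint arcs in it. Tube the caps
along these arcs. They become disjoint embedded oriented surfaces with interiors
missing $F$. They are still framed, because tubing does not change their relative
homology classes. This is a Grope of height $2$.

Its tips bound generic immersed disks in $D^4$. Frame these by boundary twists
\cite[\S1.3]{FQ}, and push down once more.
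\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grope}]
Take $\eta$ from Lemma~\ref{lem:axes} and the capped Grope for $J$ from
Lemma~\ref{lem:two}, with base $F$. Join the points where the caps meet $F$ to a
short segment of $J$, by disjoint arcs in $F$ that miss its symplectic basis. Slide
each point along its arc until the cap contains a meridian disk of $J$ in
$\partial D^4$, and delete that disk. The caps become framed planar surfaces with
interiors disjoint from the Grope and from each other. Their new boundary circles
are zero-framed meridians of the short segment.

Fix $i$, and identify $D^4$ with $B_i\times[1,2]$ as follows. The short segment is
the axis of $B_i\times\{1\}$, and the rest of $J$ consists of two vertical arcs and
a knotted arc in $B_i\times\{2\}$. Take one parallel copy of the Grope, with its
planar surfaces, for each strand of $R\cap B_i$. The copies of $F$ are disjoint, so
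they induce the zero framing on $J$. We may therefore arrange that they meet
$B_i\times\{1\}$ in $R\cap B_i$, are vertical along $\partial B_i\times[1,2]$, and
meet $B_i\times\{2\}$ in $R(\eta,J)\cap B_i$. The copies of the meridians encircle
all the strands, so they are zero-framed parallels of $\eta_i$.

Do this for every $i$ and add $(R\sm\bigcup B_i)\times[1,2]$. In
$S^3\times[0,1]$ add $R\times[0,1]$, and close it off with a slice disk in a
$4$-ball attached to $S^3\times\{0\}$. We obtain a Grope of height $2$ bounded by
$R(\eta,J)$, whose tips are joined by framed planar surfaces to parallels of the
$\eta_i$ in $S^3\times\{1\}$. Fill in these parallels with disjoint parallel copies
of the $\Theta_i$, pushed into $(S^3\sm R)\times[0,1]$. The framings match, as both
are the zero framing. Each planar surface has now become the base of a grope of
height $n$, and the union is a Grope of height $n+2$.
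\end{proof}

\section{Knots that fail to be $(n.5)$-solvable}\label{sec:obstruct}

For a $4$-manifold $V$ with group $\pi$, let $V^{(k)}$ be the cover corresponding to
the derived subgroup $\pi^{(k)}$. Let $\lambda_k$ be the intersection form on
$H_2(V^{(k)})$, with values in $\Z[\pi/\pi^{(k)}]$. If $K$ is $(n.5)$-solvable, its
zero surgery $M_K$ is the boundary of an \emph{$(n.5)$-solution}
\cite[Definition 1.2 and Section 8]{COT}. This is an $H_1$-bordism $V$ with classes
$\ell_1,\dots,\ell_r\in H_2(V^{(n+1)})$ and
$\ell_1^*,\dots,\ell_r^*\in H_2(V^{(n)})$, whose images together form a basis of
$H_2(V)$, such that
\[
\lambda_{n+1}(\ell_i,\ell_j)=0,\qquad\lambda_n(\ell_i,\ell_j^*)=\delta_{ij}.
\]
The definition also has spin and self-intersection conditions, which we shall not
use. Since $H_3(V)\cong H^1(V,M_K)=0$, we have $\chi(V)=2r$.

We need a weaker notion that is preserved by gluing; compare the $n$-cylinders of
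\cite{CK}.

\begin{defn}
An $H_1$-bordism $W$ is \emph{$n$-unimodular} if there are $\chi(W)$ classes in
$H_2(W^{(n)})$ on which the matrix of $\lambda_n$ is invertible.
\end{defn}

An $(n.5)$-solution is $n$-unimodular. So is the union of two $n$-unimodular
$H_1$-bordisms along one boundary component, provided some boundary remains.
Indeed, the union is an $H_1$-bordism by Mayer--Vietoris, Euler characteristics
add, and the two collections of classes have a block diagonal intersection matrix.

From now on fix $n\ge1$ and a prime $p\ge4n$. The \emph{mod $p$ derived series} of a
group $G$ is defined by $G_0=G$ and $G_{k+1}=[G_k,G_k]\,G_k^p$. It is preserved by
homomorphisms, $G^{(k)}\subseteq G_k$, and $G_k/G_{k+1}=H_1(G_k;\Fp)$. If $G$ is
finitely generated, then $G/G_k$ is a finite $p$-group. For an $H_1$-bordism $W$ we
put
\[
G=\pi_1(W)^{(1)},\qquad\G_k(W)=\pi_1(W)/G_k .
\]
Then $\G_k(W)^{(k+1)}=1$. Although $G$ need not be finitely generated, $G/G_k$ is
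again a finite $p$-group. For if this holds for $k$, then
Corollary~\ref{cor:homology} applies with $\G=\G_k(W)$, and shows that
$G_k/G_{k+1}=H_1(\wt W;\Fp)$ is finite. Thus each $\G_k(W)$ has the form
\eqref{eq:ext}.

Let $R$ be the square knot, a fibered ribbon knot of genus two, and let $M=M_R$.
Then $M$ fibers over the circle, and $S=\pi_1(M)^{(1)}$ is the fundamental group of
the fiber, a closed surface of genus two. Choose
\[
x_1,\dots,x_q\in S^{(n-1)}=\pi_1(M)^{(n)}
\]
representing all the elements of the finite group $(S/S_n)^{(n-1)}$. The group
$\Delta=\pi_1(M)/S_n$ has an infinite cyclic subgroup of finite index. Let $c$ be the
constant of Proposition~\ref{prop:bound} for the projection $\pi_1M\to\Delta$.
Finally, let $T$ be a trefoil, with the handedness specified in the proof of
Lemma~\ref{lem:trace}.

\begin{thm}\label{thm:infection}
Let $\eta$ be a trivial link in $S^3\sm R$ with $\eta_i$ freely homotopic to $x_i$
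in $M$, and let $N>3c$. Then $K=R(\eta,\#^NT)$ has infinite order modulo
$\cF_{n.5}$.
\end{thm}

\begin{thm}\label{thm:survival}
If $M$ is a boundary component of an $n$-unimodular $H_1$-bordism $W$, then some
$x_i$ has nontrivial image in $\G_n(W)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=0$ take $T\#T$. It lies in $\cG_2$ by Lemma~\ref{lem:two}. Its nonzero
multiples have nonzero signature, so they are not algebraically slice.

For $n\ge1$, lift the $x_i$ to $\pi_1(S^3\sm R)^{(n)}$, which maps onto
$\pi_1(M)^{(n)}$, and take $\eta$ from Theorem~\ref{thm:grope}. Choose an even
$N>3c$, so that $\#^NT$ has Arf invariant zero. Then $R(\eta,\#^NT)$ lies in
$\cG_{n+2}$, and has infinite order modulo $\cF_{n.5}$ by
Theorem~\ref{thm:infection}. The second sentence of Theorem~\ref{thm:main} follows
from the first and Proposition~\ref{prop:COT}.
\end{proof}

We now deduce Theorem~\ref{thm:infection} from Theorem~\ref{thm:survival}. This takes
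two signature computations, in which $\G$ is any group of the form \eqref{eq:ext}.
The first is a finite-dimensional counterpart of \cite[Theorem 4.2]{COT} and
\cite[Theorem 1.3]{Ch2}.

\begin{lem}\label{lem:vanish}
If $V$ is an $(n.5)$-solution, $\pi_1V\to\G$ is admissible and $\G^{(n+1)}=1$, then
$\delta(V)=0$.
\end{lem}

\begin{proof}
The $\ell_i$ span a Lagrangian in $H_2(V)$, so $\sigma(V)=0$. By
Corollary~\ref{cor:homology}, $H_2(V';\C)$ has dimension $2rd$ and a nonsingular
form. As $\G^{(n+1)}=1$, the $\ell_i$ define classes in $H_2(\wt V)$, and their
translates span an isotropic subspace $L\subseteq H_2(V';\C)$. Enlarge
$C_*(\wt V)$ to a complex $C$ by adding $r$ free $\Z\G$-generators in degree $3$,
whose boundaries represent the $\ell_i$. Then
$H_2(\Fp\otimes_{\Z\G}C)=H_2(V;\Fp)/\langle\ell_1,\dots,\ell_r\rangle$ has dimension
$r$. By Lemma~\ref{lem:rank}, $H_2(V';\C)/L$ has dimension at most $rd$. So $L$ is a
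Lagrangian and $\sigma_\omega(V')=0$.
\end{proof}

\begin{lem}\label{lem:trace}
For $K$ as in Theorem~\ref{thm:infection}, there is an $n$-unimodular $H_1$-bordism
$E$ with $\partial E=M_K\sqcup-M$ and the following property. If
$\phi\colon\pi_1E\to\G$ is admissible and some $\phi(x_i)\neq1$, then
$\delta(E)\le-2N/3$.
\end{lem}

\begin{proof}
A trefoil is unknotted by one crossing change. So one of the two trefoils, which we
call $T$, is obtained from the unknot by $(+1)$-surgery on an unknotted curve
$\gamma$ that is null-homotopic in the complementary solid torus. Let $z$ generate
the fundamental group of this solid torus. The linking numbers of a framed lift of
$\gamma$ with its translates in the universal cover are the coefficients of a
polynomial $f(z)$, which presents the Alexander module of $T$ \cite[\S7C]{Ro}. Since
$f(z)=f(z^{-1})$ and $f(1)=1$, we have $f(z)=z-1+z^{-1}$.

It follows that $M_K$ is obtained from $M$ by surgery on $Nq$ copies of $\gamma$.
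They lie in disjoint solid tori, $N$ of them parallel to each $\eta_i$. Let $E$ be
the trace of these surgeries. It is an $H_1$-bordism, homotopy equivalent to the
wedge of $M$ and $Nq$ two-spheres, so $\chi(E)=Nq$. Each sphere is the core of a
handle together with a null-homotopy of $\gamma$ in its own solid torus, pushed into
$M\times I$. Hence the spheres have a diagonal equivariant intersection matrix, in
which each entry $x_i-1+x_i^{-1}$ occurs $N$ times. Modulo $\pi_1(E)^{(n)}$ this is
the identity matrix. Thus $E$ is $n$-unimodular and $\sigma(E)=Nq$.

By Corollary~\ref{cor:homology} the twisted homology of $M'$ vanishes, so the
translates of the spheres form a basis of $H_2(E';\C)$. Each $\phi(x_i)$ lies in $P$.
Let $\Pi_i$ be the permutation matrix of right multiplication by $\phi(x_i)$ on $P$.
Then
\[
\delta(E)=N\sum_{i=1}^q\Bigl(\tfrac1d\sign(\Pi_i-I+\Pi_i^{-1})-1\Bigr).
\]
No summand is positive. If $\phi(x_i)\ne1$, then $\Pi_i$ has trace zero, so the $d$
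eigenvalues of $\Pi_i-I+\Pi_i^{-1}$ have mean $-1$. As they are all at least $-3$,
at least a third of them are negative. The $i$-th summand is then at most $-2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infection}]
Suppose that $V$ is an $(n.5)$-solution for $\#^mK$, where $m\ge1$. Let $D$ be the
usual cobordism from $m$ copies of $M_K$ to $M_{\#^mK}$, as in \cite{COT2}. It is made
by attaching $m-1$ one-handles to connect the copies, and $m-1$ two-handles that
identify their meridians. This is an $H_1$-bordism with $\chi(D)=0$, so it is
$n$-unimodular. The attaching circles of the two-handles are independent in homology,
so $H_2(D)$ comes from the boundary and $\sigma(D)=0$. With
Corollary~\ref{cor:homology} this gives $\delta(D)=0$ for every admissible
homomorphism.

Take $m$ copies $E_j$ of $E$ and form
\[
W=(E_1\sqcup\dots\sqcup E_m)\cup D\cup(-V).
\]
This is an $n$-unimodular $H_1$-bordism bounded by $m$ copies of $-M$. Let
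$\G=\G_n(W)$. The projection $\pi_1W\to\G$ is admissible on each piece.
Theorem~\ref{thm:survival} applies to each boundary component, so
Lemmas~\ref{lem:vanish} and~\ref{lem:trace} give
\[
\delta(W)=\sum_j\delta(E_j)\le-2Nm/3<-2cm .
\]
On the other hand, each boundary inclusion carries $S$ into $G$, and hence $S_n$ into
$G_n$. So each map $\pi_1M\to\G$ factors through $\Delta$, and
Proposition~\ref{prop:bound} gives $|\delta(W)|\le2cm$. This is a contradiction.
\end{proof}

\section{Alexander modules mod $p$ and duality}\label{sec:duality}

It remains to prove Theorem~\ref{thm:survival}. Its topological input is the classical
``half lives, half dies'' argument for infinite cyclic covers (compare \cite{Mi}),
applied to the finite cover $W'$. It replaces the higher-order Blanchfield duality of
\cite{COT,CT}.

\begin{prop}\label{prop:half}
Let $W$ be an $n$-unimodular $H_1$-bordism and let $\pi_1W\to\G$ be admissible, where
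$\G$ has the form \eqref{eq:ext} and $\G^{(n)}=1$. For each component $\Sigma$ of
$\partial\wt W$, the image of
\[
j\colon H_1(\Sigma;\Fp)\to H_1(\wt W;\Fp)
\]
has dimension at least $\frac12\dim H_1(\Sigma;\Fp)$.
\end{prop}

\begin{proof}
By admissibility we can choose $t$ in the stabilizer of $\Sigma$. Then $\Sigma$ is the
infinite cyclic cover of a component $Y$ of $\partial W'$. Use twisted coefficients in
the principal ideal domain $\Lambda=\Fp[t^{\pm1}]$, so that $j$ is the map
$H_1(Y;\Lambda)\to H_1(W';\Lambda)$. Both modules are finite by
Corollary~\ref{cor:homology}.

Since $\G^{(n)}=1$, the $\chi(W)$ classes given by unimodularity define classes in
$H_2(\wt W)$. Their $P$-translates are $d\chi(W)$ classes $u_a\in H_2(W';\Lambda)$
whose intersection matrix is invertible over $\Lambda$. By
Corollary~\ref{cor:homology} they form a basis of $H_2(W';\Fp(t))$.

Let $x\in\ker j$, and write $x=\partial\xi$ with $\xi\in H_2(W',\partial W';\Lambda)$.
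Subtracting a $\Lambda$-linear combination of the $u_a$ does not change $\partial\xi$,
and lets us assume that $\xi$ is orthogonal to every $u_a$. By duality $\xi$ then
vanishes over $\Fp(t)$. That is, $\xi$ is torsion.

Up to sign, Poincar\'e duality identifies the $Y$-component of $\partial$ with the
restriction map $H^2(W';\Lambda)\to H^2(Y;\Lambda)$. By the universal coefficient
theorem, the induced map of torsion submodules is
\[
j^*\colon\Ext^1_\Lambda(H_1(W';\Lambda),\Lambda)\to
\Ext^1_\Lambda(H_1(Y;\Lambda),\Lambda).
\]
So we have shown that duality embeds $\ker j$ in $\im j^*$. On finite
$\Lambda$-modules the functor $\Ext^1_\Lambda(-,\Lambda)$ is exact and preserves
dimension over $\Fp$. Therefore $\dim\ker j\le\dim\im j^*=\dim\im j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:survival}}\label{sec:count}

Recall that $G=\pi_1(W)^{(1)}$. Let $Q_k$ be the image of $S$ in the finite group
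$G/G_k$, let $s_k=|Q_k|$, and put $Q=Q_n$. The surjection $S\to Q$ factors through
$S/S_n$, so the images of the $x_i$ make up all of $Q^{(n-1)}$. We must show that
$Q^{(n-1)}\ne1$.

\subsection*{A lower bound}
Let $0\le k\le n-1$ and $\G=\G_k(W)$, so that $\G^{(n)}=1$. Let $\Sigma$ be the
component of $\partial\wt W$ over $M$ that contains the base point. Its fundamental
group is the kernel of $S\to Q_k$. This is the group of a closed surface of Euler
characteristic $-2s_k$, so $H_1(\Sigma;\Fp)$ has dimension $2s_k+2$. Its image in
$H_1(\wt W;\Fp)=G_k/G_{k+1}$ is the kernel of $Q_{k+1}\to Q_k$. By
Proposition~\ref{prop:half},
\begin{equation}\label{eq:lower}
s_0=1,\qquad s_{k+1}\ge s_k\,p^{\,s_k+1}\qquad(0\le k\le n-1).
\end{equation}

\subsection*{An upper bound}
Let $h_k$ be the index of $Q^{(k)}$ in $Q$. The group $Q$ has four generators, so by
Schreier's formula $Q^{(k)}$ is generated by $3h_k+1\le4h_k$ elements. The exponent of
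$Q\subseteq G/G_n$ divides $p^n$. Hence the abelian group $Q^{(k)}/Q^{(k+1)}$ has order
at most $p^{4nh_k}$, and
\begin{equation}\label{eq:upper}
h_0=1,\qquad h_{k+1}\le h_k\,p^{\,4nh_k}.
\end{equation}

\subsection*{Comparison}
We claim that $4nh_k\le s_{k+1}$ for $0\le k\le n-1$. For $k=0$ this holds because
$4n\le p\le s_1$. If it holds for some $k\le n-2$, then \eqref{eq:upper} and
\eqref{eq:lower} give
\[
4nh_{k+1}\le4nh_k\,p^{\,4nh_k}\le s_{k+1}\,p^{\,s_{k+1}}\le s_{k+2}.
\]
This proves the claim. Taking $k=n-1$, we find $[Q:Q^{(n-1)}]=h_{n-1}<s_n=|Q|$. So
$Q^{(n-1)}\neq1$, which proves Theorem~\ref{thm:survival} and with it
Theorem~\ref{thm:main}.\qed

\end{document}
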